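\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{claim}{Claim}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\KK{\mathcal{K}}
\def\NN{\mathcal{N}}
\def\a{\alpha}
\def\spm{[s^{\pm 1}]}
\def\norm{\|-\|}
\def\bp{\begin{pmatrix}}
\def\ep{\end{pmatrix}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tdim}{tdim}
\DeclareMathOperator{\FP}{FP}

\begin{document}

\title[Higher--order Alexander norms for arbitrary groups]
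{Higher--order Alexander norms for arbitrary groups and the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl and Harvey showed that Harvey's invariants $\delta_n$ of a $3$--manifold are seminorms. We prove the corresponding statement for every regular cover of a finite complex and in every degree, with no assumption on the deck group and no acyclicity assumption. In particular $\phi\mapsto b_1^{(2)}(\Ker\phi)$ defines a seminorm for every finitely presented group with vanishing first $L^2$--Betti number, whether or not the Atiyah conjecture holds. For general complexes the seminorms need not be polyhedral. We also determine the eventual value of $\delta_n$, and we prove the conjecture of Friedl and Harvey that it is the Thurston norm when the rational derived series has trivial intersection.
\end{abstract}
\maketitle

\section{Introduction}

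All $3$--manifolds below are compact, connected and orientable. The \emph{Thurston norm} $\|\phi\|_T$ of a class $\phi\in H^1(M;\Z)$ is the least value of $\chi_-(S)=\sum_i\max\{0,-\chi(S_i)\}$, where $S$ runs over the properly embedded surfaces dual to $\phi$ and the $S_i$ are the components of $S$. Thurston \cite{Th86} proved that it is a seminorm.

Let $\pi=\pi_1(M)$, let $\pi_r^{(n)}$ be its rational derived series, and put $G_n=\pi/\pi_r^{(n+1)}$. Building on \cite{Mc02} and \cite{Co04}, Harvey \cite{Ha05} defined $\delta_n(\phi)$ as the dimension of the torsion part of the first homology of $M$ over a skew Laurent polynomial ring associated to $G_n$ and $\phi$. Friedl and Harvey \cite{FH07} proved that $\delta_n$ is a seminorm if $M$ has empty or toroidal boundary and this homology is torsion. Their proof allows any locally indicable amenable quotient in place of $G_n$.

This result has been strengthened several times. Kielak \cite{Ki20} showed that the Dieudonn\'e determinant of a square matrix over a multivariable skew Laurent polynomial ring has a single Newton polytope. Friedl and L\"uck \cite{FL19} expressed Harvey's invariants and the Thurston norm by $L^2$--Betti numbers of infinite cyclic covers. Recently Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta \cite{JKS26}, and independently Chen \cite{Ch26}, proved that in the $L^2$--acyclic case these Betti numbers are polyhedral seminorms in every degree, provided that the group is torsion--free and satisfies the strong Atiyah conjecture. All these proofs of the triangle inequality use determinants over a skew field. We show that the skew field is not needed.

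Let $G$ be any group and $\NN(G)$ its von Neumann algebra. Let $X$ be a free $G$--CW--complex of finite type, i.e.\ with finitely many orbits of cells in each dimension. Given $\phi\colon G\to\Z$ we let $g\in G$ act on the ordinary Laurent polynomial ring $\NN(G)\spm$ by $gs^{\phi(g)}$, and we put
\begin{align*}
H_p^\phi(X)&=H_p\big(C_*(X)\otimes_{\Z[G]}\NN(G)\spm\big),\\
\beta_p(X;\phi)&=\sup_V\ \dim_{\NN(G)}V,
\end{align*}
where $V$ runs over the $\NN(G)\spm$--submodules of $H_p^\phi(X)$ of finite von Neumann dimension. If $M_G$ is the cover of $M$ given by an epimorphism $\pi\to G$, we write $\delta_G(\phi)=\beta_1(M_G;\phi)$. We will see that $\delta_{G_n}=\delta_n$.

\begin{theorem}\label{thm:main}
Let $G$ be any group, let $X$ be a free $G$--CW--complex of finite type and let $p\geq 0$. Then
\[ \beta_p(X;-)\colon H^1(G;\Z)\to[0,\infty) \]
is a seminorm. If $b_p^{(2)}(X;G)=0$, then $\beta_p(X;\phi)=b_p^{(2)}(X;\Ker\phi)$ for every epimorphism $\phi\colon G\to\Z$.
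\end{theorem}

In Section \ref{sec:examples} we give an example in which this seminorm is not polyhedral. So the polytope theorems quoted above do not extend to all groups, although the triangle inequality does.

The introduction of \cite{JKS26} asks whether $b_1^{(2)}(\Ker\phi)$ satisfies the triangle inequality for all groups of type $\FP_2(\ell^2)$ with $b_1^{(2)}=0$. This finiteness condition, which is recalled in Section \ref{sec:kernels}, holds for all finitely presented groups. The answer is yes.

\begin{theorem}\label{thm:groups}
Let $p\geq 1$ and let $G$ be a group with $b_p^{(2)}(G)=0$. Assume one of the following:
\begin{enumerate}
\item $G$ is of type $\FP_{p+1}(\Q)$,
\item $p=1$ and $G$ is of type $\FP_2(\ell^2)$,
\item $G$ is of type $\FP_p(\Q)$, and for some $l$ the von Neumann ranks of all matrices over $\Q[G]$ lie in $\frac1l\Z$.
\end{enumerate}
Then there is a seminorm on $H^1(G;\R)$ whose value at every epimorphism $\phi\colon G\to\Z$ is $b_p^{(2)}(\Ker\phi)$. In case $(3)$ it is polyhedral.
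\end{theorem}

Case (3) with $l=1$ is \cite[Theorem~1.2]{JKS26}. Our last theorem identifies the eventual value of the sequence $\delta_n$. We write $\pi_r^{(\omega)}=\bigcap_n\pi_r^{(n)}$.

\begin{theorem}\label{thm:conj}
Let $M$ be a $3$--manifold with empty or toroidal boundary and let $G=\pi/\pi_r^{(\omega)}$. Then $\delta_n=\delta_G$ for all sufficiently large $n$. If $\pi_r^{(\omega)}=\{1\}$, then $\delta_n=\norm_T$ for all sufficiently large $n$.
\end{theorem}

The second statement is the conjecture with which \cite{FH07} ends. The convention there is to replace $\delta_n$ by $-\infty$ when the homology is not torsion. In Section \ref{sec:conj} we show that the conjecture also holds with this convention, except for non--trivial connected sums, where all the invariants become $-\infty$.

We begin with algebra. In Section \ref{sec:algebra} we attach a function $\norm_A$ to a matrix $A$, of any shape and any rank, over a graded ring with a suitable Sylvester rank function. The definition uses only ranks of finite matrices. It is modeled on the classical fact (cf.\ \cite{Mi68}) that torsion classes in an infinite cyclic cover can be pushed to both ends. To prove the triangle inequality we pass to a large cyclic cover and replace a straight cut by a staircase. This is analogous to the proof of the convexity of surface tension in statistical mechanics \cite{MMR92}. Theorems \ref{thm:main} and \ref{thm:groups} are deduced in Section \ref{sec:ranks}, and Theorem \ref{thm:conj} in Section \ref{sec:thurston}. We do not attempt to generalize the finer, non--symmetric polytopes which \cite{Ki20,JKS26,Ch26} construct over skew fields.

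\section{The Alexander norm of a rank function}\label{sec:algebra}

\subsection{Homogeneous rank functions}

Let $R$ be a ring with unit. A \emph{(Sylvester) rank function} assigns a real number $\rk A\geq0$ to each matrix $A$ over $R$. We require that zero matrices have rank $0$, that $\rk(1)=1$, that $\rk(AB)\leq\min\{\rk A,\rk B\}$, and that
\[ \rk\bp A&C\\0&B\ep\geq\rk A+\rk B, \quad\text{with equality if }C=0.\]
It follows that the rank is unchanged by multiplication with invertible matrices, that $\rk(A+B)\leq\rk A+\rk B$, and that $\rk A$ is at most the number of non--zero rows, or columns, of $A$.

Now let $\Lambda$ be an abelian group and let $R=\bigoplus_{\a\in\Lambda}R_\a$ be $\Lambda$--graded. A matrix $A$ over $R$ is a finite sum of matrices $A_\a$ with entries in $R_\a$. For a homomorphism $\lambda\colon\Lambda\to\Omega$ of abelian groups we let $T^\lambda(A)$ be the $\Omega\times\Omega$ block matrix with blocks
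\[ T^\lambda(A)_{z,z'}=\sum_{\lambda(\a)=z-z'}A_\a. \]

\begin{definition}
A rank function on $R$ is \emph{homogeneous} if $\rk T^q(A)=L\cdot\rk A$ for all matrices $A$, all $L\geq1$ and all homomorphisms $q\colon\Lambda\to\Z/L$.
\end{definition}

Topologically this says that Betti numbers are multiplicative in finite cyclic covers. Examples are given in Section \ref{sec:ranks}.

\subsection{Relative ranks}

For matrices $B,P,Q$ of compatible sizes we put
\[ \rho(B\,|\,P,Q)=\rk\bp B&Q\\P&0\ep-\rk P-\rk Q. \]
Over a skew field this is the rank of the map $\Ker P\to\Coker Q$ induced by $B$. The properties suggested by this description hold for any rank function.

\begin{lemma}\label{lem:rho}
\begin{enumerate}
\item $0\leq\rho(B\,|\,P,Q)\leq\rk B$.
\item $\rho(B+XP+QY\,|\,P,Q)=\rho(B\,|\,P,Q)$.
\item If $P'V=XP$ and $UQ'=QY$, then $\rho(UBV\,|\,P,Q)\leq\rho(B\,|\,P',Q')$.
\item $\rho(B+B'\,|\,P,Q)\leq\rho(B\,|\,P,Q)+\rho(B'\,|\,P,Q)$.
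\item The numbers $\rho(B\,|\,P,Q)$ and $\rho(B'\,|\,P',Q')$ differ by at most
\[ \rk(B-B')+2\rk(P-P')+2\rk(Q-Q'). \]
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in (1) is the last axiom, after exchanging the two columns. The upper bound in (1), as well as (5), follows from the subadditivity of the rank. Row and column operations give (2).

For (3) assume first that $U=1$ and $Q=Q'$. In the left matrix below, add the first column times $V$ to the third column and subtract $X$ times the third row from the second row. After permuting rows and columns we obtain the right matrix:
\[ \bp B&Q&0\\P'&0&0\\0&0&P\ep,\qquad \bp BV&Q&B\\P&0&0\\0&0&P'\ep. \]
Hence
\[ \rk\bp B&Q\\P'&0\ep+\rk P\geq\rk\bp BV&Q\\P&0\ep+\rk P', \]
as required. The case $V=1$, $P=P'$ is the same with the roles of rows and columns exchanged. Together the two cases give (3).

For (4) note that $\rho$ is additive under block sums. Now apply (3) to the triple $(B\oplus B',P\oplus P,Q\oplus Q)$ with $U=(1\ \ 1)$ and $V=(1\ \ 1)^t$.
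\end{proof}

Let $T$ be a block matrix indexed by a set $\Omega$, with finitely many non--zero blocks in each row and each column. We identify a function $f\colon\Omega\to\Z$ with the corresponding block diagonal matrices, and we write $1_I$ for the characteristic function of $I\subset\Omega$. The commutator $[T,f]=Tf-fT$ has the blocks $(f(z')-f(z))T_{z,z'}$.

Call a matrix \emph{finitary} if it has only finitely many non--zero entries. Such matrices have a rank, and Lemma \ref{lem:rho} applies to them. For a finitary matrix $\Phi$ of the same shape as $T$ we define
\[ \rho_T(\Phi)=\inf_{I\subset\Omega\text{ finite}}\rho(\Phi\,|\,1_IT,T1_I). \]
By Lemma \ref{lem:rho}(3) the terms do not increase when $I$ grows, so the infimum is a limit. Therefore $\rho_T$ is subadditive and $\rho_T(\Phi)\leq\rk\Phi$. If $[T,f]$ is finitary, then Lemma \ref{lem:rho}(2) shows that
\begin{equation}\label{eq:cut}
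\rho_T([T,f])=\rho_T([T,f'])\quad\text{whenever $f-f'$ has finite support.}
\end{equation}

\subsection{Matrices over graded rings and seminorms}

Let $h\colon\Z\to\{0,1\}$ be the characteristic function of the positive integers, and let $I_N=\{1-N,\dots,N\}$. Let $A$ be an $a\times b$ matrix over $R$, let $\phi\colon\Lambda\to\Z$ be a homomorphism, and put $T=T^\phi(A)$. If $|\phi(\a)|\leq r$ whenever $A_\a\neq0$, then $[T,h]$ is supported in $I_r\times I_r$. We can therefore define
\begin{align*}
\|\phi\|_{A,N}&=\rho([T,h]\,|\,1_{I_N}T,T1_{I_N}),\\
\|\phi\|_A&=\rho_T([T,h])=\lim_{N\to\infty}\|\phi\|_{A,N}.
\end{align*}
Counting the non--zero rows of $[T,h]$ gives, for $A\neq 0$,
\begin{equation}\label{eq:bound}
0\leq \|\phi\|_A\leq 2a\cdot\max\{|\phi(\a)| : A_\a\neq0\}.
\end{equation}
The next theorem is the core of the paper. It is proved in Section \ref{sec:proofnorm}.

\begin{theorem}\label{thm:norm}
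If the rank function is homogeneous, then $\norm_A$ is a seminorm on $\Hom(\Lambda,\Z)$ for every matrix $A$. That is, $\|k\phi\|_A=|k|\,\|\phi\|_A$ for $k\in\Z$, and $\|\phi_1+\phi_2\|_A\leq\|\phi_1\|_A+\|\phi_2\|_A$.
\end{theorem}

A seminorm on $\Z^m$ extends uniquely to a seminorm on $\R^m$. If it is integer valued on $\Z^m$, then it is the maximum of finitely many integral linear forms (\cite[Theorem~2]{Th86}, see also \cite{Sa16}). So if $\Lambda$ is finitely generated and the rank function takes values in $\frac1l\Z$, then $\norm_A$ is polyhedral.

We now give a homological description of $\norm_A$. Let $W$ be a skew field or a group von Neumann algebra. Every right $W$--module has a dimension in $[0,\infty]$, and $\dim W=1$. We use three properties (see \cite[Theorems~6.7 and~6.18]{Lu02}). The dimension is additive in short exact sequences. The dimension of a directed union is the supremum of the dimensions. The dimension of the intersection of a decreasing sequence of finite--dimensional modules is the limit of the dimensions.

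For a module $V$ over $W\spm$, where $s$ is central, we let $\tdim V$ be the supremum of the dimensions of the finite--dimensional $W\spm$--submodules of $V$. If $W$ is a skew field, this is the dimension of the torsion submodule.

A ring homomorphism $R\to W$ induces the rank function $\rk A=\dim\im(A\colon W^b\to W^a)$ on $R$. We write $A^\phi=\sum_\a A_\a s^{\phi(\a)}$, viewed as a matrix over $W\spm$.

\begin{theorem}\label{thm:homology}
Equip $R$ with the rank function induced by $R\to W$. Let $A$ be an $a\times b$ matrix, let $A'$ be a matrix with $A'A=0$, and put $H^\phi=\Ker (A')^\phi/\im A^\phi$.
\begin{enumerate}
\item We have $\|\phi\|_A=\tdim H^\phi$. In particular $\|\phi\|_A=\tdim\Coker A^\phi$.
\item If the rank function is homogeneous and $\rk A+\rk A'=a$, then $H^\phi$ is finite--dimensional, and hence $\|\phi\|_A=\dim H^\phi$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:proofhomology}.

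\subsection{Proof of Theorem \ref{thm:norm}}\label{sec:proofnorm}

Homogeneity enters only through the following lemma.

\begin{lemma}\label{lem:cover}
Let $\phi\colon\Lambda\to\Z$ and $q\colon\Lambda\to\Z/L$ be homomorphisms. Put $\tilde T=T^{(\phi,q)}(A)$, $\tilde h(i,u)=h(i)$ and $\tilde I=I_N\times\Z/L$. Then
\[ \rho([\tilde T,\tilde h]\,|\,1_{\tilde I}\tilde T,\tilde T1_{\tilde I})=L\,\|\phi\|_{A,N}. \]
\end{lemma}

\begin{proof}
The matrix $\tilde T$ arises from $T^\phi(A)$ by applying $T^q$ to each block. The number $\|\phi\|_{A,N}$ is a signed sum of the ranks of three finitary matrices $B$. Up to the order of rows and columns, the three matrices on the left hand side are the matrices $T^q(B)$.
\end{proof}

The matrix $T^0(A)$ is block diagonal, so $\|0\|_A=0$. For $k\neq0$ the matrix $T^{k\phi}(A)$ is the block sum of $|k|$ copies of $T^\phi(A)$, one for each residue class modulo $k$. On each copy $h$ restricts to a function which agrees with $h$ or with $1-h$ outside a finite set. Since $[T,1-h]=-[T,h]$, it follows from (\ref{eq:cut}) that $\|k\phi\|_A=|k|\,\|\phi\|_A$.

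Now let $\phi_1,\phi_2\colon\Lambda\to\Z$ be given. Pick $r\geq1$ such that $|\phi_1(\a)|,|\phi_2(\a)|\leq r$ whenever $A_\a\neq0$. We will show that for all $N\geq1$ and $L>2r$ we have
\begin{equation}\label{eq:key}
L\|\phi_1+\phi_2\|_A\leq L\|\phi_1\|_{A,N}+L\|\phi_2\|_{A,N}+16r^2a+16rN(a+b).
\end{equation}
The triangle inequality follows by dividing by $L$, letting $L\to\infty$, and then letting $N\to\infty$.

Consider the cylinder $\Omega=\Z^2/\Z(L,-L)$. Let $T=T^\lambda(A)$, where $\lambda\colon\Lambda\to\Omega$ is induced by $(\phi_1,\phi_2)$. The map $(x,y)\mapsto(x+y,\,x\bmod L)$ identifies $\Omega$ with $\Z\times\Z/L$. So Lemma \ref{lem:cover} gives $\rho_T([T,h(x+y)])=L\|\phi_1+\phi_2\|_A$.

We define a staircase function $f\colon\Omega\to\{0,1\}$ by
\[ f(x,y)=1\quad\Longleftrightarrow\quad\lceil x/L\rceil+\lceil y/L\rceil\geq2. \]
It vanishes for $x+y\leq0$ and equals $1$ for $x+y>L$. Thus it differs from $h(x+y)$ at only finitely many points of $\Omega$. With $\Phi=[T,f]$ we get from (\ref{eq:cut}) that
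\begin{equation}\label{eq:stair}
\rho_T(\Phi)=L\|\phi_1+\phi_2\|_A.
\end{equation}
Note that $f(x,y)=h(y)$ if $1\leq x\leq L$, and that $f(x,y)=h(x)$ if $1\leq y\leq L$.

Let $J=\{r+1,\dots,L-r\}$, so that $I_r\cup J$ is a complete set of residues modulo $L$. Let $J_1$ and $J_2$ be the images of $J\times I_r$ and $I_r\times J$ in $\Omega$. These sets are disjoint, as one sees from $x\bmod L$.

\begin{claim}
The matrix $E=\Phi-1_{J_1}\Phi-1_{J_2}\Phi$ has rank at most $8r^2a$.
\end{claim}

Suppose that the block row of $\Phi$ at $z\in\Omega$ is non--zero. Then $f$ is not constant on the square $z+[-r,r]^2$. If $z$ has a representative $(x,y)$ with $x\in J$, then $f$ is given by $h$ of the second coordinate on this square. Hence $y\in I_r$ and $z\in J_1$. Similarly $z\in J_2$ if $z$ has a representative with $y\in J$.

In the remaining case $z$ is represented by $(x,cL+y)$ with $x,y\in I_r$ and $c\in\Z$. On the square around this point the sum of the two ceilings lies between $c$ and $c+2$. This forces $c\in\{0,1\}$ and leaves at most $8r^2$ possibilities for $z$. The claim follows.

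\begin{claim}
We have $\rho_T(1_{J_1}\Phi)\leq L\|\phi_2\|_{A,N}+4r^2a+8rN(a+b)$.
\end{claim}

Consider a second cylinder $\Omega'=\Z^2/\Z(L,0)$. Let $T'$ be the matrix indexed by $\Omega'$ which is defined by $A$ and $(\phi_1,\phi_2)$, and let $\Phi'=[T',h(y)]$. The strip $\{1\leq x\leq L\}$ is a fundamental domain for both cylinders, and we use it to identify the sets $\Omega$ and $\Omega'$. Then $f$ corresponds to $h(y)$.

Let $z,z'$ be points of the strip, at least one of which has its first coordinate in $J$. By the choice of $r$, both $T_{z,z'}$ and $T'_{z,z'}$ equal the sum of those $A_\a$ for which $(\phi_1(\a),\phi_2(\a))=z-z'$ holds in $\Z^2$. With $K=J\times I_N$ we therefore have
\[ \rho_T(1_{J_1}\Phi)\leq\rho(1_{J_1}\Phi\,|\,1_KT,T1_K)=\rho(1_{J_1}\Phi'\,|\,1_KT',T'1_K). \]
On the other hand, for $K'=\{1,\dots,L\}\times I_N$, Lemma \ref{lem:cover} gives
\[ \rho(\Phi'\,|\,1_{K'}T',T'1_{K'})=L\|\phi_2\|_{A,N}. \]
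The matrix $\Phi'-1_{J_1}\Phi'$ has at most $4r^2$ non--zero block rows, and $K'\setminus K$ has $4rN$ elements. So the claim follows from Lemma \ref{lem:rho}(5).

Exchanging the two coordinates preserves $\Omega$ and $f$. Hence the same bound holds for $\rho_T(1_{J_2}\Phi)$, with $\phi_1$ in place of $\phi_2$. Finally we have
\[ \rho_T(\Phi)\leq\rho_T(1_{J_1}\Phi)+\rho_T(1_{J_2}\Phi)+\rk E. \]
Together with (\ref{eq:stair}) and the two claims this gives (\ref{eq:key}), and Theorem \ref{thm:norm} is proved.

\subsection{Proof of Theorem \ref{thm:homology}}\label{sec:proofhomology}

First observe that
\begin{equation}\label{eq:image}
\rho(B\,|\,P,Q)=\dim\im\big(B\colon\Ker P\to\Coker Q\big).
\end{equation}
Indeed, the image of $(w,u)\mapsto(Bw+Qu,Pw)$ surjects onto $\im P$, with kernel $B(\Ker P)+\im Q$.

Pick $r\geq1$ such that $A_\a$ and $A'_\a$ vanish for $|\phi(\a)|>r$. The matrix $T=T^\phi(A)$ describes the map $A^\phi\colon\bigoplus_jW^bs^j\to\bigoplus_iW^as^i$. Let $V$ be its cokernel. Let $V_{\leq j}$ and $V_{>j}$ be the images in $V$ of the vectors supported in degrees $\leq j$ and $>j$ respectively. We put
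\[ \Phi=[T,h],\qquad Z_N=\Ker(1_{I_N}T),\qquad D_N=V_{\leq-N}\cap V_{>N}. \]

\begin{claim}
The image of $\Phi Z_N$ in $V$ is $D_N$.
\end{claim}

A vector $w$ lies in $Z_N$ if and only if $Tw=u_--u_+$, with $u_-$ supported in degrees $\leq-N$ and $u_+$ supported in degrees $>N$. In this case $\Phi w=Thw+u_+$, so $[\Phi w]=[u_+]=[u_-]\in D_N$. Conversely, an element of $D_N$ has two such representatives $u_-$ and $u_+$, and their difference is of the form $Tw$. This proves the claim.

The module $\Phi Z_N$ is finite--dimensional because $\Phi$ is finitary. Its intersections with $\im(T1_{I_{N'}})$ increase, as $N'\to\infty$, to its intersection with $\im T$. So (\ref{eq:image}) and the claim give
\[ \lim_{N'\to\infty}\rho(\Phi\,|\,1_{I_N}T,T1_{I_{N'}})=\dim D_N<\infty. \]
The terms on the left are non--increasing in both $N$ and $N'$. With $D=\bigcap_ND_N$ we conclude that
\[ \|\phi\|_A=\lim_{N\to\infty}\dim D_N=\dim D. \]
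Since $s^{\pm1}D_{N+1}\subset D_N$, the module $D$ is a $W\spm$--submodule of $V$. It is contained in $H^\phi$, because for $N\geq r$ the vector $(A')^\phi u_-=(A')^\phi u_+$ is supported both in degrees $\leq0$ and in degrees $>0$. Hence $\|\phi\|_A\leq\tdim H^\phi$.

Conversely let $V'\subset V$ be a finite--dimensional $W\spm$--submodule. The modules $V'\cap V_{\leq j}$ exhaust $V'$, and multiplication by $s$ shows that they are all isomorphic. So each has the same dimension as $V'$. The same holds for the modules $V'\cap V_{>j}$. By additivity $V'/(V'\cap D_N)$ has dimension zero, so $\dim V'\leq\dim D_N$ for all $N$. This proves (1).

For (2) let $L>2r$, $I=\{1,\dots,L\}$, $J=\{r+1,\dots,L-r\}$ and $q=\phi\bmod L$. The columns of $T$ indexed by $J$ are supported in $I$, and they agree with the corresponding columns of $T^q(A)$. Hence $\rk(T1_J)\geq L\rk A-2rb$. In the same way $\rk(T^\phi(A')1_I)\geq L\rk A'-2ra$.

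The cycles supported in $I$ thus form a module of dimension at most $La-L\rk A'+2ra=L\rk A+2ra$. This module contains $\im(T1_J)$, so its image in $H^\phi$ has dimension at most $2r(a+b)$. The same holds for all translates of $I$. Since $H^\phi$ is the directed union of these images, we get $\dim H^\phi\leq2r(a+b)$. This proves (2).

\section{Examples of homogeneous rank functions}\label{sec:ranks}

\subsection{Skew Laurent polynomial rings}\label{sec:skew}

Let $R$ be a multivariable skew Laurent polynomial ring as in \cite{FH07}. This means that $R$ is $\Z^m$--graded, $R_0$ is a skew field, and each $R_\a$ contains a unit. Then $R$ is an Ore domain, and we denote its quotient field by $\KK$.

\begin{lemma}
The rank function induced by $R\subset\KK$ is homogeneous.
\end{lemma}

\begin{proof}
Splitting $T^q(A)$ according to the cosets of $\im q$, we can assume that $q\colon\Z^m\to\Z/L$ is onto. Let $\KK'\subset\KK$ be the quotient field of $\bigoplus_{q(\a)=0}R_\a$. For $u\in\Z/L$ pick a homogeneous unit $t_u$ whose degree maps to $u$. Clearing denominators shows that the sum $\sum_ut_u\KK'$ is direct. It is a subring of $\KK$ which contains $R$ and has finite dimension over $\KK'$, so it equals $\KK$.

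In this basis the $\KK'$--linear map $A\colon\KK^b\to\KK^a$ has the blocks $t_u^{-1}T^q(A)_{u,v}t_v$. Its image has dimension $L\rk A$ over $\KK'$.
\end{proof}

Let $\phi\colon\Z^m\to\Z$ be onto. Let $\K_\phi$ be the quotient field of $\bigoplus_{\phi(\a)=0}R_\a$, and let $t$ be a homogeneous unit whose degree maps to $1$. The ring $\K_\phi[t^{\pm1}]\subset\KK$ is a principal ideal domain. Over it $A$ is equivalent to a diagonal matrix \cite[Chapter~3]{Ja43}, say with non--zero entries $f_i$. The ring homomorphism
\[ \K_\phi[t^{\pm1}]\to\KK\spm,\qquad \sum c_it^i\mapsto\sum c_it^is^i \]
sends $A$ to $A^\phi$. It preserves the degree, i.e.\ the difference between the highest and the lowest exponent. So Theorem \ref{thm:homology} gives
\begin{equation}\label{eq:harvey}
\|\phi\|_A=\sum_i\deg f_i,
\end{equation}
which is the $\K_\phi$--dimension of the torsion submodule of the cokernel of $A$ over $\K_\phi[t^{\pm1}]$. If $A$ is invertible over $\KK$, this is the degree of its Dieudonn\'e determinant. Thus Theorem \ref{thm:norm} contains \cite[Theorem~2.2]{FH07} and \cite[Section~3]{Ch26}.

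\subsection{Group von Neumann algebras}\label{sec:vn}

Let $G$ be any group. We grade $\C[G]$ by an abelian quotient $\Lambda$ of $G$. The rank function induced by $\C[G]\subset\NN(G)$ is the \emph{von Neumann rank}.

\begin{lemma}\label{lem:vn}
The von Neumann rank is homogeneous.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/L}$. The Fourier matrix of $\Z/L$ conjugates the block circulant matrix $T^q(A)$ into $\bigoplus_{j\in\Z/L}\theta_j(A)$, where $\theta_j(g)=\zeta^{jq(g)}g$. The unitary $g\mapsto\zeta^{jq(g)}g$ of $\ell^2(G)$ shows that $\theta_j$ extends to a trace preserving automorphism of $\NN(G)$. Hence $\rk\theta_j(A)=\rk A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda=H_1(G)$, and let $A$ and $A'$ be the matrices of $\partial_{p+1}$ and $\partial_p$ in $C_*(X)$. By Theorem \ref{thm:homology} we have $\beta_p(X;\phi)=\|\phi\|_A$. This is a seminorm by Theorem \ref{thm:norm} and Lemma \ref{lem:vn}.

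If $b_p^{(2)}(X;G)=0$, then Theorem \ref{thm:homology}(2) gives $\beta_p(X;\phi)=\dim H_p^\phi(X)$. Suppose that $\phi$ is onto, with kernel $K$. Then $g\otimes w\mapsto gws^{\phi(g)}$ is an isomorphism of bimodules $\Z[G]\otimes_{\Z[K]}\NN(G)\to\NN(G)\spm$. Induction from $\NN(K)$ to $\NN(G)$ is exact and preserves dimensions \cite[Theorem~6.29]{Lu02}. Hence $\dim H_p^\phi(X)=b_p^{(2)}(X;K)$.
\end{proof}

Suppose that $G$ is a locally indicable amenable quotient of $\pi_1(M)$, for example $G=G_n$. Then $\Z[G]$ is an Ore domain with a quotient field $\K(G)$. Its non--zero elements have von Neumann rank one \cite{JL20}. So $\K(G)$ embeds into the algebra of operators affiliated with $\NN(G)$, and on $\Z[G]$ the von Neumann rank equals the rank over $\K(G)$.

We can therefore compute $\delta_G$ by applying (\ref{eq:harvey}) to $\partial_2$. The modules $\Coker\partial_2$ and $H_1$ have the same torsion submodule. So for primitive $\phi$ the number $\delta_G(\phi)$ is the dimension of the torsion submodule of $H_1(M;\K(\Ker\phi)[t^{\pm1}])$. For $G=G_n$ this is Harvey's definition of $\delta_n(\phi)$ in \cite[Section~5]{Ha05}, which is extended to all classes by homogeneity.

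\subsection{Kernels of characters}\label{sec:kernels}

Write $\mathcal{U}(G)$ for the algebra of affiliated operators and $I_G$ for the augmentation ideal of $\Q[G]$. Following \cite{JKS26}, a group $G$ is of type $\FP_2(\ell^2)$ if some epimorphism from a finitely presented group $\tilde G$ onto $G$ induces an isomorphism
\[ I_{\tilde G}\otimes_{\Q[\tilde G]}\mathcal{U}(G)\to I_G\otimes_{\Q[G]}\mathcal{U}(G). \]
Taking the kernels of the natural maps to $\mathcal{U}(G)$, we then get $H_1(\tilde G;\mathcal{U}(G))\cong H_1(G;\mathcal{U}(G))$.

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Let $C_*$ be a based free $\Q[G]$--resolution of $\Q$ which is finitely generated in degrees $\leq p$, and let $a$ be the rank of $C_p$. For a finite set $F$ of basis elements of $C_{p+1}$ let $A_F$ be the corresponding part of the matrix of $\partial_{p+1}$. Then
\[ \inf_F\,(a-\rk\partial_p-\rk A_F)=b_p^{(2)}(G)=0. \]
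In each of the three cases we can arrange that the infimum is attained at some $F_0$. In case (1) we take $C_{p+1}$ to be finitely generated. In case (2) we use a presentation of $G$ which extends a finite presentation of $\tilde G$ by further relators, and we let $F_0$ consist of the relators of $\tilde G$. In case (3) the possible values form a discrete set.

For $F\supset F_0$ let $H_F^\phi=\Ker\partial_p^\phi/\im A_F^\phi$. By Theorem \ref{thm:homology}(2) it has the finite dimension $\|\phi\|_{A_F}$. The module $H_p(C_*\otimes\NN(G)\spm)$ is the quotient of $H^\phi_{F_0}$ by the directed union of the kernels of the surjections $H^\phi_{F_0}\to H_F^\phi$. So its dimension is $\lim_F\|\phi\|_{A_F}$. This is a pointwise limit of seminorms, hence a seminorm. As in the proof of Theorem \ref{thm:main}, its value at an epimorphism $\phi$ is $b_p^{(2)}(\Ker\phi)$. In case (3) its values on integral classes lie in $\frac1l\Z$, so it is polyhedral.
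\end{proof}

\section{Applications to the Thurston norm}\label{sec:thurston}

In this section $M$ is a $3$--manifold with empty or toroidal boundary, and $\pi=\pi_1(M)$.

\subsection{Lower bounds from arbitrary quotients}

The twisted $L^2$--Euler characteristic of \cite{FL19} is $\chi^{(2)}(M_G;\phi)=\sum_p(-1)^p\dim H_p^\phi(M_G)$. The following theorem extends \cite[Theorem~4.2]{FH07} from locally indicable amenable groups to all groups which are not virtually cyclic. For torsion--free groups satisfying the Atiyah conjecture the inequality is proved in \cite{FL19}. Our proof of it adapts the argument of McMullen \cite{Mc02} and Turaev \cite{Tu02}.

\begin{theorem}\label{thm:lower}
Let $\pi\to G$ be an epimorphism such that $G$ is not virtually cyclic and $b_1^{(2)}(M_G;G)=0$. Then $-\chi^{(2)}(M_G;-)$ is a seminorm on $H^1(G;\Z)$, and
\[ -\chi^{(2)}(M_G;\phi)=\dim H_1^\phi(M_G)=\delta_G(\phi)\leq\|\phi\|_T. \]
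\end{theorem}

\begin{proof}
Since $G$ is infinite, the $L^2$--Betti numbers of $M_G$ vanish in degrees $0$ and $3$. Since $\chi(M)=0$, they vanish in all degrees. By Theorem \ref{thm:homology} each $H_p^\phi(M_G)$ thus has the finite dimension $\beta_p(M_G;\phi)$. We can assume that $\phi\neq0$.

Pick disjoint connected oriented properly embedded surfaces $S_1,\dots,S_k$ and positive integers $w_i$ such that $\sum w_i[S_i]$ is dual to $\phi$ and $\sum w_i\chi_-(S_i)=\|\phi\|_T$. We choose $k$ minimal. Let $Y$ be the result of cutting $M$ along the $S_i$.

Then $Y$ is connected. Otherwise a component of $Y$ gives a relation $\sum\epsilon_i[S_i]=0$ with $\epsilon_i\in\{0,\pm1\}$ not all zero. Both systems of weights $w_i\pm\epsilon_i$ represent $\phi$, so $\sum\epsilon_i\chi_-(S_i)=0$. Adding a suitable multiple of $(\epsilon_i)$ to $(w_i)$ would then reduce $k$.

\begin{claim}
The image $\Gamma_i$ of $\pi_1(S_i)$ in $G$ is infinite for every $i$.
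\end{claim}

Let $\Gamma$ be the image of $\pi_1(Y)$. Consider the exact sequence
\[ H_1(M;\NN(G))\to\bigoplus_iH_0(S_i;\NN(G))\to H_0(Y;\NN(G)). \]
Taking dimensions gives $\sum_i1/|\Gamma_i|\leq1/|\Gamma|$, where $1/\infty=0$ (cf.\ \cite[Theorem~6.54]{Lu02}). Suppose that some $\Gamma_i$ is finite. Then $\Gamma$ is finite. Each $\Gamma_i$ is conjugate into $\Gamma$, so $k=1$ and both copies of $S_1$ in $\partial Y$ carry all of $\Gamma$. But then $G$ is generated by $\Gamma$ and one element normalizing $\Gamma$. Hence $G$ is virtually cyclic, and this contradiction proves the claim.

By the claim and Poincar\'e duality, $H_p(S_i;\NN(G))$ has dimension zero for $p\neq1$. For $p=1$ it therefore has dimension $-\chi(S_i)=\chi_-(S_i)$.

Let $S$ consist of $w_i$ parallel copies of each $S_i$. It is a regular level set of a map $M\to S^1$ representing $\phi$. The pull--back of $\R\to S^1$ is the union of two halves $M_\pm$ which meet in a copy of $S$, and its homology with coefficients in $\NN(G)$ is $H_*^\phi(M_G)$. The translates of either half exhaust the cover. So, as in Section \ref{sec:proofhomology}, the images of $H_p(M_\pm;\NN(G))$ and their intersection have the same dimension as $H_p^\phi(M_G)$. By the Mayer--Vietoris sequence this intersection is the image of $H_p(S;\NN(G))$. Thus $\dim H_p^\phi(M_G)$ is zero for $p\neq1$ and at most $\|\phi\|_T$ for $p=1$. The seminorm property now follows from Theorem \ref{thm:main}.
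\end{proof}

Suppose that $M$ is irreducible, that $\pi$ is infinite and that $M\neq S^1\times D^2$. Then $\pi$ is not virtually cyclic, and the universal cover $M_\pi$ is $L^2$--acyclic by \cite{LL95} and geometrization. Friedl and L\"uck \cite[Theorem~0.2]{FL19} proved that in this situation $-\chi^{(2)}(M_\pi;\phi)=\|\phi\|_T$ for all $\phi$. In terms of $\delta_\pi$ their theorem holds without these restrictions.

\begin{proposition}\label{prop:universal}
For every $3$--manifold $M$ with empty or toroidal boundary we have $\delta_\pi=\norm_T$.
\end{proposition}

\begin{proof}
Let $M_1,\dots,M_c$ be the prime summands of $M$, and let $V=\NN(\pi)\spm$ with the action defined by $\phi$. Then $\dim H_1(M_j;V)=\|\phi|_{M_j}\|_T$. Indeed, both sides vanish if $\pi_1(M_j)$ is finite or infinite cyclic. In all other cases this follows from the theorem of Friedl and L\"uck, Theorem \ref{thm:lower} and induction to $\NN(\pi)$.

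The free product decomposition of $\pi$ gives an exact sequence
\[ 0\to\bigoplus_jH_1(M_j;V)\to H_1(M;V)\to V^{c-1}. \]
We have $\tdim V^{c-1}=0$ by Theorem \ref{thm:homology}, applied to a zero matrix. So $\delta_\pi(\phi)=\sum_j\|\phi|_{M_j}\|_T$. This equals $\|\phi\|_T$, since the Thurston norm is additive under connected sums.
\end{proof}

\subsection{Approximation}

We now show that over skew fields the limit defining $\norm_A$ is reached after a number of steps which does not depend on the skew field. A related idea appears in \cite{Ch23}, where Chen evaluates degrees of Dieudonn\'e determinants by ranks of expanded matrices, following Oki.

\begin{lemma}\label{lem:stable}
Suppose that the rank function on $R$ is induced by a homomorphism to a skew field $W$. Let $A$ be an $a\times b$ matrix, and let $r\geq1$ be such that $|\phi(\a)|\leq r$ whenever $A_\a\neq0$. Then $\|\phi\|_{A,N}=\|\phi\|_A$ for all $N\geq2r\max\{a,b\}$.
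\end{lemma}

\begin{proof}
Let $T=T^\phi(A)$. By (\ref{eq:image}), the number $\|\phi\|_{A,N}$ is the rank of the pairing $(v,w)\mapsto v[T,h]w$ between the row vectors with $vT1_{I_N}=0$ and the column vectors with $1_{I_N}Tw=0$. The pairing depends only on the restrictions of $v$ and $w$ to $I_r$. So it suffices to show that the two spaces of restrictions do not depend on $N$ in the given range.

Let $Y_N^+\subset W^{2rb}$ consist of the restrictions to $I_r$ of the vectors $w$ with $(Tw)_i=0$ for $1\leq i\leq N$. Define $Y_N^-$ in the same way, using $1-N\leq i\leq0$. The first set of equations involves only the $w_j$ with $j\geq1-r$, and the second only those with $j\leq r$. Hence the space of restrictions of $\Ker(1_{I_N}T)$ is $Y_N^+\cap Y_N^-$.

A vector $(w_{1-r},\dots,w_r)$ lies in $Y_{N+1}^+$ if and only if there is a $w_{r+1}$ such that $(Tw)_1=0$ and $(w_{2-r},\dots,w_{r+1})\in Y_N^+$. So $Y_{N+1}^+$ is determined by $Y_N^+$, by a rule which does not depend on $N$. The decreasing sequence $Y_N^+$ is therefore constant from its first repetition on, and in particular for $N\geq2rb$. The same argument applies to $Y_N^-$, and to the row vectors with $a$ in place of $b$.
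\end{proof}

\begin{theorem}\label{thm:approx}
Let $R$ be a $\Z^m$--graded ring. Let $\rk_1,\rk_2,\dots$ be homogeneous rank functions on $R$ which are induced by homomorphisms to skew fields and which converge pointwise to a rank function $\rk$. Let $A$ be a matrix over $R$, and denote the resulting functions by $\norm_A^{i}$ and $\norm_A$. Then $\norm_A^{i}=\norm_A$ for all sufficiently large $i$.
\end{theorem}

\begin{proof}
Fix $\phi$. For every $N$ as in Lemma \ref{lem:stable} we have
\[ \|\phi\|_{A,N}=\lim_{i\to\infty}\|\phi\|^{i}_{A,N}=\lim_{i\to\infty}\|\phi\|^{i}_A. \]
Letting $N\to\infty$ we see that $\norm_A^i$ converges pointwise to $\norm_A$.

By Theorem \ref{thm:norm} each $\norm_A^{i}$ is an integer valued seminorm, and hence a maximum of integral linear forms. These forms are bounded above by the right hand side of (\ref{eq:bound}), and only finitely many integral linear forms have this property. So only finitely many different seminorms occur among the $\norm_A^i$. A pointwise convergent sequence in a finite set of functions is eventually constant.
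\end{proof}

\subsection{The conjecture of Friedl and Harvey}\label{sec:conj}

We use Schick's version of the L\"uck approximation theorem (\cite{Sc01}, see also \cite[Theorem~13.3]{Lu02}). Let $K_0\supset K_1\supset\cdots$ be normal subgroups of a group $G$ with trivial intersection and with amenable quotients $G/K_n$. The theorem says that for any matrix over $\Z[G]$ the von Neumann ranks of its images over $\Z[G/K_n]$ converge to its von Neumann rank.

\begin{proof}[Proof of Theorem \ref{thm:conj}]
We grade $R=\Z[\pi]$ by $G_0=H_1(M)/\text{torsion}$, and we let $A$ be the matrix of $\partial_2$ for the universal cover of $M$. Let $\rk_n$ and $\rk$ be the pull--backs to $R$ of the von Neumann ranks of $G_n$ and of $G=\pi/\pi_r^{(\omega)}$. The seminorms which they associate to $A$ are $\delta_n$ and $\delta_G$.

By Section \ref{sec:vn} each $\rk_n$ is homogeneous and is induced by $R\to\K(G_n)$. The groups $G_n$ are solvable, so $\rk_n$ converges to $\rk$. Theorem \ref{thm:approx} now gives $\delta_n=\delta_G$ for large $n$. If $\pi_r^{(\omega)}=\{1\}$, then $\delta_G=\delta_\pi=\norm_T$ by Proposition \ref{prop:universal}.
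\end{proof}

\begin{remark}
The invariant used in \cite[Section~4.3]{FH07} equals $-\infty$ if $H_1(M;\K(G_n))\neq0$. Otherwise it agrees with $\delta_n$, unless $G_n$ is cyclic. Assume that $\pi_r^{(\omega)}=\{1\}$, so that $\pi$ is torsion--free. There are three cases.

If $\pi$ is cyclic, then the seminorm of \cite{FH07} and the Thurston norm both vanish.

If $M$ is irreducible and $\pi$ is not cyclic, then $G_n$ is not cyclic for large $n$. Moreover the integers $\dim H_1(M;\K(G_n))$ converge to $b_1^{(2)}(M_\pi;\pi)=0$. So for large $n$ the invariant of \cite{FH07} equals $\delta_n$, and hence the Thurston norm.

In the remaining case $M$ is a connected sum of two manifolds with positive first Betti number. Then the Mayer--Vietoris sequence shows that the invariant of \cite{FH07} is $-\infty$ for every $n$, and it cannot detect the Thurston norm. Harvey's original invariant still does, by Theorem \ref{thm:conj}.
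\end{remark}

\section{Examples}\label{sec:examples}

We first note that Theorem \ref{thm:norm} fails without homogeneity. Equip $R=\Q[x^{\pm1},y^{\pm1}]$ with the rank function induced by the augmentation $R\to\Q$, and let $A=(1-x\ \ \ 1-y)$. By Theorem \ref{thm:homology} we have $\|\phi\|_A=\gcd(\phi(x),\phi(y))$. The triangle inequality fails for $(1,2)+(2,1)=(3,3)$.

Next we show that the seminorms of Theorem \ref{thm:main} need not be polyhedral. Let $\Gamma$ be a finitely presented group containing the lamplighter group $\Z/2\wr\Z$. Such a group exists by Higman's embedding theorem. Let $G=\Gamma\times\Z^2$, and let $x,y$ be a basis of the second factor.

\begin{proposition}
There is a finite complex with fundamental group $G$ whose universal cover $X$ satisfies $b_3^{(2)}(X;G)=0$ and
\[ \beta_3(X;\phi)=\sum_{n=0}^\infty\frac{|n\phi(x)+\phi(y)|}{2^{n+2}} \]
for every $\phi\colon G\to\Z$ which vanishes on $\Gamma$. This seminorm is not polyhedral.
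\end{proposition}

The proof uses the decomposition of $\ell^2(\Z/2\wr\Z)$ into runs of lamps, as in the work of Dicks and Schick \cite{DS02}.

\begin{proof}
Let $c$ and $z$ be the standard generators of $\Z/2\wr\Z$, where $c^2=1$. The elements $e_i=\frac12(1+z^{-i}cz^i)$ are commuting independent projections of trace $\frac12$, and $e_iz^j=z^je_{i+j}$. Put
\[ U=\bp xze_1&y(1-e_0)\\1-e_1&z^{-1}e_0\ep,\qquad A=2(1-U). \]
The matrix $A$ is defined over $\Z[G]$. Take the wedge of a finite presentation complex of $G$ with two $3$--spheres, and attach two $4$--cells according to $A$. For the universal cover $X$ we have $\partial_4=A$ and $\partial_3=0$, so $H_3^\phi(X)=\Coker A^\phi$.

For $0\leq j\leq n$ let
\[ p_n=(1-e_0)e_1\cdots e_n(1-e_{n+1}),\qquad \xi_{n,j}=z^jp_n. \]
The right ideal $\xi_{n,j}\NN(G)$ is generated by the projection
\[ z^jp_nz^{-j}=(1-e_{-j})e_{1-j}\cdots e_{n-j}(1-e_{n+1-j}), \]
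which has trace $2^{-n-2}$. These projections are mutually orthogonal, and their traces add up to $\sum_n(n+1)2^{-n-2}=1$. Let $F_n=\bigoplus_{j=0}^n(\xi_{n,j}\NN(G)\spm)^2$. Then $\bigoplus_nF_n$ is a submodule of $(\NN(G)\spm)^2$ whose quotient has dimension zero.

Writing column vectors as pairs, we compute
\begin{align*}
U(\xi_{n,j},0)&=(\xi_{n,j+1},0)\,x\quad\text{for } j<n, & U(\xi_{n,n},0)&=(0,\xi_{n,n}),\\
U(0,\xi_{n,j})&=(0,\xi_{n,j-1})\quad\text{for } j>0, & U(0,\xi_{n,0})&=(\xi_{n,0},0)\,y.
\end{align*}
So $U^\phi$ permutes the $2n+2$ summands of $F_n$ cyclically. Going once around the cycle is multiplication by the central element $x^nys^{d_n}$, where $d_n=n\phi(x)+\phi(y)$. The cokernel of $A^\phi$ on $F_n$ is therefore
\[ p_n\NN(G)\spm\,/\,(1-x^nys^{d_n})\,p_n\NN(G)\spm. \]
This module has dimension $2^{-n-2}|d_n|$. For $d_n\neq0$ this is division with remainder. For $d_n=0$ it holds because multiplication by $1-x^ny$ is injective on $p_n\NN(G)$.

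The snake lemma now gives $\dim\Coker A^\phi=\sum_n2^{-n-2}|d_n|$. This number is finite, so it equals $\beta_3(X;\phi)$. The case $\phi=0$ shows that $b_3^{(2)}(X;G)=0$. Finally, the function $t\mapsto\sum_n2^{-n-2}|n+t|$ has a corner at every integer $t\leq0$. So the seminorm is not a maximum of finitely many linear forms.
\end{proof}

The complex in this example is not aspherical. We do not know whether the same phenomenon occurs for the seminorms of Theorem \ref{thm:groups}.

\begin{question}
Is there a finitely presented group $G$ with $b_1^{(2)}(G)=0$ for which the seminorm defined by $\phi\mapsto b_1^{(2)}(\Ker\phi)$ is not polyhedral?
\end{question}

\end{document}
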